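\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\title{Dual Curvature Density Equation without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky, Kov\'acs, Mui and Zhang solved the $L_p$ dual Minkowski problem in $\rn$ for $q>0$ and $-q^*<p<0$, assuming that the data are invariant under a group with no non-zero fixed point. We remove the symmetry assumption. For $q\ge n-1$, nothing is needed in its place. For bounded densities, the problem is always solvable in the whole interval $-q^*<p<0$ if and only if $q\ge n-2$. For $p=0$ and every $q>0$, we show that the subspace mass inequality is sufficient for any measure not concentrated on a closed hemisphere. The proofs combine a min-max argument with an estimate for dual curvature measures that is uniform in the position of the origin.
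\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dual curvature density equation
\begin{equation}\label{pde}
\det\big(\nabla^2h(v)|_{v^\perp}\big)=n\,h(v)^{p-1}\|\nabla h(v)\|_Q^{n-q}f(v),\qquad v\in\sn,
\end{equation}
where $n\ge2$, $p\le 0<q$, $Q$ is a star body, $f\ge 0$, and the unknown $h$ is the support function of a convex body. It is the absolutely continuous case of the following question of Lutwak-Yang-Zhang \cite{LYZ} on the $L_p$ dual curvature measure $\wt C_{p,q}$, which is defined in Section~\ref{sec-prelim}.

\begin{problem}[$L_p$ dual Minkowski problem]
For which finite Borel measures $\mu$ on $\sn$ is there a convex body $K$ containing the origin such that
\begin{equation}\label{meq}
\wt C_{p,q}(K,Q;\cdot)=\mu\,?
\end{equation}
\end{problem}

The case $q=n$ is the $L_p$ Minkowski problem, and the case $p=0$ is the dual Minkowski problem of Huang-Lutwak-Yang-Zhang \cite{HLYZ}. Put
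\[
q^*=\begin{cases}
\frac{q}{q-n+1}&\text{if } q\ge n,\\
\frac{(n-1)q}{q-1}&\text{if } 1<q<n,\\
\infty&\text{if } 0<q\le1.
\end{cases}
\]
For $-q^*<p<0$, the integrability condition used in \cite{BKMZ} is
\begin{equation}\label{Ls}
f\in L^s(\sn),\quad\text{with } s=\frac1{1+p/q^*}\text{ if }q>1,\ \text{ and some } s\in(1,\infty)\text{ if }q\le 1.
\end{equation}
The earlier existence results closest to ours are the following.

\begin{itemize}
\item With symmetry.
\begin{itemize}
\item $-q^*<p<0$. Chen-Chen-Li \cite{CCL} treated even data. B\"or\"oczky-Kov\'acs-Mui-Zhang \cite{BKMZ} solved \eqref{meq} under \eqref{Ls} for data invariant under a closed group $G\subset O(n)$ with no non-zero fixed point. For irreducible $G$, Shan \cite{Sh1} allowed all $p$.
\item $p=0$. The even problem for $0<q<n$ was settled by B\"or\"oczky-Lutwak-Yang-Zhang-Zhao \cite{BLYZZ}. Groups with no non-zero fixed point were treated by Shan \cite{Sh2} and B\"or\"oczky-Mui-Zhang \cite{BMZ}.
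\end{itemize}
\item Without symmetry.
\begin{itemize}
\item $q=n$. See Chou-Wang \cite{CW} and Bianchi-B\"or\"oczky-Colesanti-Yang \cite{BBCY} for $-n<p<0$, Chen-Li-Zhu \cite{CLZ} for $p=0$, and Shan \cite{Sh3} for discrete measures.
\item $n=2$ and positive densities. See Chen-Li \cite{CL} and Sheng-Xia \cite{SX}.
\item $q$ close to $n$, $|p|<1$ and $f$ close to a constant. See B\"or\"oczky-Chen-Liu-Saroglou \cite{BCLS}.
\item $q>n-1$ and smooth data. Guang-Li-Wang \cite{GLW} used a topological method in a range of exponents $p<-q^*$.
\item $p=0$ and discrete measures. Monahan \cite{Mon} used degree theory.
\end{itemize}
\end{itemize}

Our aim is to dispense with the symmetry in the theorem of \cite{BKMZ}. We keep a group $G$ in the statements, but it is now arbitrary, and the main case is $G=\{\Id\}$.

\begin{theo}\label{main}
Let $q>0$ and $-q^*<p<0$. Let $G$ be any closed subgroup of $O(n)$, $Q$ a $G$-invariant star body, and $\mu$ a non-trivial $G$-invariant measure on $\sn$ whose density $f$ satisfies \eqref{Ls}. Assume one of the following:
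\begin{itemize}
\item[(i)] $q\ge n-1$;
\item[(ii)] $n-2\le q<n-1$ and $f\in L^t(\sn)$, where $1/t=q-n+2$;
\item[(iii)] $(n-2)|p|<q<n-1$, $f\in L^t(\sn)$ for some $t>\frac{n-1}{q-(n-2)|p|}$, and $\mu$ is not concentrated on a closed hemisphere;
\item[(iv)] $G$ has no non-zero fixed point.
\end{itemize}
Then $\wt C_{p,q}(K,Q;\cdot)=\mu$ for a $G$-invariant convex body $K$ containing the origin.
\end{theo}

Case (iv) is the theorem of \cite{BKMZ}, and case (i) with $q=n$ is the theorem of \cite{BBCY} for negative $p$. If $p\le 2-n$ and $\inf f>0$, the origin is an interior point of $K$ (Proposition~\ref{interior}). If none of (i)--(iv) holds, there is still a generalized solution, which may be unbounded (Proposition~\ref{unbounded}).

For bounded $f$ and $q\ge n-2$, Theorem~\ref{main} covers the whole interval $-q^*<p<0$ with no symmetry. The threshold $n-2$ is optimal by the next theorem, since $-q^*<-n$ when $q<n$.

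\begin{theo}\label{sharp}
Let $n\ge3$ and $0<q<n-2$. There is a positive $g\in C^\infty(\sn)$ with the following properties.
\begin{itemize}
\item[(a)] If $\rho_Q^{n-q}=g$ on $\sn$, then there is no convex body $K$ containing the origin for which $\wt C_{-n,q}(K,Q;\cdot)$ has constant density.
\item[(b)] No convex body $L$ with the origin in its interior satisfies $h_L^{1+q}\,dS(L,\cdot)=g\,du$.
\end{itemize}
\end{theo}

Part (b) says that the $L_p$ Minkowski problem with $2-n<p<0$ and smooth positive data may have no positive solution. Thus the origin must be allowed to lie on $\partial K$ in Theorem~\ref{main}. Examples in which one particular solution has the origin on its boundary were known, see \cite{CW,BBC}.

The same method applies to $p=0$, and there it handles general measures.

\begin{theo}\label{dual}
Let $q>0$, $G$ any closed subgroup of $O(n)$, and $Q$ a $G$-invariant star body. Let $\mu$ be a non-trivial, $G$-invariant, finite Borel measure on $\sn$ such that
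\begin{equation}\label{smi}
\frac{\mu(E\cap\sn)}{\mu(\sn)}<\min\Big\{\frac{\dim E}q,1\Big\}
\end{equation}
for all $G$-invariant subspaces $E$ with $0<\dim E<n$. If $q<n-1$, assume also that $\mu$ is not concentrated on a closed hemisphere. Then $\wt C_q(K,Q;\cdot)=\mu$ for a $G$-invariant convex body $K$ containing the origin.
\end{theo}

In particular, for $0<q\le1$, every finite measure that is not concentrated on a closed hemisphere is a $q$th dual curvature measure. Theorem~\ref{dual} was known for $q=n$ and $G=\{\Id\}$ \cite{CLZ}, and for groups with no non-zero fixed point \cite{BLYZZ,Sh2,BMZ}. For discrete measures it may overlap with \cite{Mon}.

Some questions remain open. We do not know whether the exponents $t$ in Theorem~\ref{main} are optimal. In the region $q<n-2$, $p\le -q/(n-2)$, we prove non-existence only for $p=-n$, and with a star body other than the ball.

Without symmetry, the functional minimized in \cite{BKMZ} is in general unbounded from below. For $q=n$, one first optimizes the position of the origin \cite{CW}, but this relies on the translation invariance of volume. We take instead a min-max over families of bodies, each of which must contain a centered body. The resulting almost critical bodies need not be centered, so the known estimates do not apply to them. The key new tool is Lemma~\ref{key}, which compares $h_K$ with the support functions of certain origin-symmetric bodies outside a set of small dual curvature measure.

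\section{Preliminaries on Dual Curvature Measures}\label{sec-prelim}

Our reference for convex geometry is Schneider \cite{Sch}. A convex body is a compact convex set with non-empty interior, and $\kno$ is the class of those with the origin $o$ in the interior. We write $h_K$, $\rho_K$, $K^*$, $V(K)$, $S(K)$ and $S(K,\cdot)$ for the support function, radial function, polar, volume, surface area and surface area measure of $K$. The outer unit normal is $\nu_K$, and $R(K)=\max_{x\in K}|x|$. A star body $Q$ has a positive continuous radial function, homogeneous of degree $-1$, and $\|x\|_Q=1/\rho_Q(x)$.

Spherical Lebesgue measure is $du$, and $\sigma$ is its normalization to a probability measure. The norm of a signed measure is its total variation. The letters $c,C$ denote positive constants that may change from line to line, and $a\approx b$ means $ca\le b\le Ca$.

A body is centered if its centroid is $o$. If $z$ is the centroid of $M$, then $-(M-z)\subset n(M-z)$, and hence
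\begin{equation}\label{centroid}
M-z\subset M-M\subset(n+1)(M-z).
\end{equation}
If $a_1\le\dots\le a_n$ are the half axes of the John ellipsoid of $M-M$, it follows that
\begin{equation}\label{john}
V(M)\approx a_1\cdots a_n,\qquad S(M)\approx a_2\cdots a_n,\qquad \operatorname{diam}M\approx a_n.
\end{equation}

Fix $q>0$ and $Q$. Let $m$ be the measure on $\rn$ with density $\frac qn\rho_Q(x)^{n-q}\approx|x|^{q-n}$. For a convex body $K\ni o$, the dual mixed volume is
\[
\wt V_q(K,Q)=\frac1n\int_{\sn}\rho_K^q\rho_Q^{n-q}\,du=m(K).
\]
For almost every $x\in K$, the ray from $o$ through $x$ leaves $K$ at a point with a unique outer unit normal, which we denote by $\alpha_K(x)$. We have
\[
0<\ip{x}{\alpha_K(x)}\le h_K(\alpha_K(x)).
\]
The dual curvature measures \cite{HLYZ,LYZ} (see \cite{BF} for $o\in\partial K$) are
\[
\wt C_q(K,Q;\omega)=m\{x\in K:\alpha_K(x)\in\omega\},\qquad
d\wt C_{p,q}(K,Q;\cdot)=h_K^{-p}\,d\wt C_q(K,Q;\cdot).
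\]
We abbreviate $\wt C_q(K,Q;\cdot)$ to $\wt C_K$. This measure is concentrated on $\{h_K>0\}$. Since $\wt C_{p,q}$ is homogeneous of degree $q-p>0$ in $K$, it suffices to solve \eqref{meq} up to a positive factor.

If $K_j\to K$, where all are convex bodies containing $o$, then $\alpha_{K_j}\to\alpha_K$ almost everywhere in $K$. Hence $\wt C_{K_j}\to\wt C_K$ weakly.

Radial projection gives (see \cite{LYZ,BF})
\begin{equation}\label{bdry}
\wt C_K(\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}\ip{x}{\nu_K(x)}\rho_Q(x)^{n-q}\,d\HH(x).
\end{equation}
For almost every $v$, the only boundary point with normal $v$ is $\nabla h_K(v)$. Therefore, if $d\wt C_K=\phi\,d\sigma$, then for Borel $\omega\subset\{h_K>0\}$ and $F\ge0$,
\begin{equation}\label{change}
\frac1n\int_{\nu_K^{-1}(\omega)}F\rho_Q^{n-q}\,d\HH=\int_\omega F(\nabla h_K)\,\frac{\phi}{h_K}\,d\sigma.
\end{equation}

The Wulff shape of a positive $h\in C(\sn)$ is
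\[
[h]=\{x:\ip xv\le h(v)\text{ for all }v\in\sn\}.
\]
We use the variational formula of \cite{HLYZ,LYZ}: for $\varphi\in C(\sn)$,
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}m([he^{t\varphi}])=q\int_{\sn}\varphi\,d\wt C_{[h]}.
\end{equation}
Here $h$ need not be a support function. Indeed, $\rho_{[h]}(u)$ is the minimum of $h(v)/\ip uv$ over $\ip uv>0$, and for almost every $u$ the only minimizer is $\alpha_{[h]}(u)$. So \eqref{var} follows by dominated convergence.

Finally, we quote two estimates of H.~Chen \cite{Chen}; see also \cite[Lemma 4.1]{BKMZ} and the upper bound in \cite[Theorem 4.3]{BKMZ}. Let $D$ be an origin-symmetric convex body whose John ellipsoid has half axes $a_1\le\dots\le a_n$. Then
\begin{multline}\label{box}
\frac1q\log m(D)\le\log a_n-\sum_{i=1}^{n-1}\min\Big\{\frac iq,1\Big\}\log\frac{a_{i+1}}{a_i}\\
+\frac1q\log\Big(1+\log\frac{a_n}{a_1}\Big)+C,
\end{multline}
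and, for every finite $b\in(0,q^*]$,
\begin{equation}\label{chen}
\int_{\sn}h_D^{-b}\,d\sigma\le C\,m(D)^{-b/q}.
\end{equation}
The constants do not depend on $D$.

\section{Estimates for Dual Curvature Measures}

For a convex body $K\ni o$ and $r>0$, put
\[
K(r)=K\cap rB^n,\qquad D(r)=K(r)-K(r).
\]
The body $D(r)$ is origin-symmetric, contains $K(r)$, and increases with $r$.

\begin{lemma}\label{onescale}
For $r,\delta>0$,
\[
V\{x\in K(r):h_K(\alpha_K(x))<\delta h_{D(r)}(\alpha_K(x))\}\le n(n+1)\delta\,V(K(r)).
\]
\end{lemma}

\begin{proof}
We may assume $(n+1)\delta<1$. Let $z$ be the centroid of $K(r)$, and let
\[
M=z+(1-(n+1)\delta)(K(r)-z).
\]
If $x\in M$, then $x+\delta D(r)\subset K$ by \eqref{centroid}. For $v=\alpha_K(x)$, this gives $h_K(v)\ge\ip xv+\delta h_{D(r)}(v)\ge\delta h_{D(r)}(v)$. It remains to note that $V(M)\ge(1-n(n+1)\delta)V(K(r))$.
\end{proof}

\begin{lemma}\label{key}
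There is $C_0=C_0(n,q,Q)$ such that, for every convex body $K\ni o$ and every $\delta>0$,
\[
m\{x\in K:h_K(\alpha_K(x))<\delta h_{D(|x|)}(\alpha_K(x))\}\le C_0\,\delta\,m(K).
\]
\end{lemma}

\begin{proof}
Call this set $X$. For $r\le R(K)$, let $A_r=K(r)\setminus K(r/2)$, and choose $y\in K$ with $|y|=r$. Then $\frac45y+\frac15K(r)\subset A_r$, so $V(K(r))\le5^nV(A_r)$. Since $D(|x|)\subset D(r)$ for $x\in A_r$, Lemma~\ref{onescale} yields
\[
V(X\cap A_r)\le5^nn(n+1)\delta\,V(A_r).
\]
The density of $m$ varies by a bounded factor on $A_r$, and thus $m(X\cap A_r)\le C_0\delta\,m(A_r)$. Now sum over $r=2^{-k}R(K)$, $k\ge0$.
\end{proof}

\begin{lemma}\label{tube}
Let $K\ni o$ be a convex body with $m(K)=1$ and $m(K(r_0))\ge\theta>0$.
\begin{itemize}
\item[(1)] $K(r_0)$ contains a ball $x_0+\xi B^n$, where $\xi=\xi(n,q,Q,r_0,\theta)>0$.
\item[(2)] If $R=R(K)\ge6r_0$, then for some $e\in\sn$, the body $K$ contains the cylinder
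\[
\{x=x_0+\lambda e+y:\ 2r_0\le\lambda\le R/3,\ y\perp e,\ |y|\le\xi/2\},
\]
on which $\lambda/2\le|x|\le2\lambda$.
\item[(3)] If $q\ge n-1$, then $R(K)\le C(n,q,Q,r_0,\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $m$ is absolutely continuous, $V(K(r_0))$ is bounded from below. A convex subset of $r_0B^n$ with this property has inradius bounded from below, which is (1). For (2), take the convex hull of the ball and a point of $K$ of norm $R$. Then $1=m(K)\ge c\int_{2r_0}^{R/3}\lambda^{q-n}\,d\lambda$, which gives (3).
\end{proof}

From here to the end of Section~\ref{sec-dual}, $\mu$ is normalized to be a probability measure, densities are taken with respect to $\sigma$, and
\[
\mu_\eps=(1-\eps)\mu+\eps\sigma,\qquad 0<\eps\le 1/24.
\]
Constants may depend on the data, but not on $\eps$ or on the bodies considered.

The next two lemmas are the known estimates for symmetric bodies, in the form in which we need them. The first follows \cite[Lemma 5.2]{BKMZ}, and the second follows \cite{BLYZZ,Sh2,BMZ}.

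\begin{lemma}\label{symneg}
Let $-q^*<p<0$, and assume \eqref{Ls}. There is a bounded function $\Omega$ with $\Omega(r)\to0$ as $r\to\infty$ such that
\[
\int_{\sn}h_D^p\,d\mu_\eps\le\Omega(r)
\]
for every origin-symmetric convex body $D$ with $m(D)\ge\frac12$ and $R(D)\ge r$.
\end{lemma}

\begin{proof}
The number $b=|p|s/(s-1)$ is finite, and equals $q^*$ if $q>1$. By H\"older's inequality and \eqref{chen},
\[
\int_\omega h_D^p\,d\mu_\eps\le C\|f+1\|_{L^s(\omega)}
\]
for every Borel set $\omega$. This gives boundedness. Next, choose $e\in\sn$ with $\pm re\in D$, and let $\omega=\{v:|\ip ve|\le r^{-1/2}\}$. The right-hand side above tends to $0$ as $r\to\infty$, uniformly in $e$. Outside $\omega$ we have $h_D^p\le r^{p/2}$.
\end{proof}

\begin{lemma}\label{symzero}
Assume \eqref{smi} for the $G$-invariant subspaces. There is $c_1\in(0,1)$ such that, for all small $\eps$ and all $G$-invariant origin-symmetric convex bodies $D$,
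\[
\int_{\sn}\log h_D\,d\mu_\eps\ge c_1\log R(D)+\frac{1-c_1}q\log m(D)-C.
\]
\end{lemma}

\begin{proof}
The $G$-invariant subspaces of a given dimension form a compact set. Hence there is $\eta\in(0,1)$ such that, for all small $\eps$ and all invariant $E$ with $0<\dim E<n$,
\[
\mu_\eps\{v:\dist(v,E)\le\eta\}\le(1-\eta)\min\{\dim E/q,1\}.
\]
Let $a_1\le\dots\le a_n$ be the half axes of the John ellipsoid of $D$, and let $E_i$ be spanned by the first $i$ axes. The ellipsoid is $G$-invariant, and so is $E_i$ whenever $a_i<a_{i+1}$. If $k$ is the first index with $\dist(v,E_k)\le\eta$, then $h_D(v)\ge\eta a_k$. In other words,
\[
\log h_D(v)\ge\log(\eta a_n)-\sum_{i=1}^{n-1}\mathbf 1_{\{\dist(v,E_i)\le\eta\}}\log\frac{a_{i+1}}{a_i}.
\]
Integrating and using \eqref{box}, we obtain, with $c_1=\frac\eta2\min\{1/q,1\}$,
\[
\int_{\sn}\log h_D\,d\mu_\eps\ge\frac1q\log m(D)+c_1\log\frac{a_n}{a_1}-C.
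\]
The lemma follows from $a_n\ge cR(D)$ and $a_1^q\le Cm(D)$.
\end{proof}

\section{Almost Critical Convex Bodies}

Let $\mu$ and $Q$ be $G$-invariant, and fix $\eps$ and $\tau\in\{0,\eps\}$. For positive $h\in C(\sn)$, define
\[
\Phi(h)=\frac1p\log\int_{\sn}h^p\,d\mu_\eps+\tau\log\int_{\sn}h\,d\sigma-\frac{1+\tau}q\log m([h]),
\]
where the first term means $\int\log h\,d\mu_\eps$ if $p=0$. For $\tau=0$ this is the usual functional, and for $\tau>0$ it has a penalty for large mean width. By \eqref{var},
\[
\frac d{dt}\Big|_{t=0}\Phi(he^{t\varphi})=\int_{\sn}\varphi\,d\Lambda_h,
\]
where
\[
\Lambda_h=\frac{h^p\mu_\eps}{\int h^p\,d\mu_\eps}+\tau\frac{h\,\sigma}{\int h\,d\sigma}-(1+\tau)\frac{\wt C_{[h]}}{m([h])}.
\]
This derivative is jointly continuous in $(h,\varphi)$. For $K\in\kno$, write
\[
\Phi(K)=\Phi(h_K),\qquad \Lambda_K=\Lambda_{h_K},\qquad \ell(K)=1+\max_{\sn}|\log h_K|.
\]
Both $\Phi$ and $\Lambda$ are invariant under dilations. Since $h_{[h]}\le h$, we have $\Phi([h])\le\Phi(h)$.

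The next proof uses the saddle point scheme of Rabinowitz \cite{Rab}, carried out with Ekeland's principle as in \cite{AE}. The weight $\ell$ is of the type introduced by Cerami \cite{Cer}.

\begin{lemma}\label{minmax}
Suppose that $\Phi$ is bounded from below on the centered $G$-invariant convex bodies. Then there are $G$-invariant $K_j\in\kno$ with
\[
m(K_j)=1,\qquad\Phi(K_j)\le C_*,\qquad\ell(K_j)\|\Lambda_{K_j}\|\to0,
\]
where $C_*$ depends only on $n,q,Q$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $G$-invariant bodies in $\kno$, with the complete metric $\max_{\sn}|\log h_K-\log h_L|$. Let $Z$ be the unit ball of the subspace of points fixed by $G$, and let $\Phi_0$ be a lower bound as in the hypothesis. For $0<\delta<\frac14$ and $z\in Z$, put
\[
\Gamma_*(z)=\operatorname{conv}\big(\delta B^n\cup(z+\tfrac14B^n)\big)\in\mathcal C.
\]
These bodies lie in $2B^n$ and contain a ball of radius $\frac14$. Thus $\Phi(\Gamma_*(z))\le C_*-1$ for a suitable $C_*=C_*(n,q,Q)$.

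Let $|z|=1$. The support function of $\Gamma_*(z)$ equals $\delta$ on the cap $\{\ip vz\le-\frac14\}$. Since $\mu_\eps\ge\eps\sigma$, we get $\Phi(\Gamma_*(z))\to-\infty$ as $\delta\to0$, uniformly in $z$. By rotational symmetry, the centroid of $\Gamma_*(z)$ is $\gamma z$ with $\gamma$ independent of $z$, and $\gamma>0$ for small $\delta$. Fix $\delta$ so that $\gamma>0$ and $\Phi(\Gamma_*(z))<\Phi_0$ on $Z\cap\sn$.

Let $\mathcal F$ be the space of continuous maps $\Gamma:Z\to\mathcal C$ that agree with $\Gamma_*$ on $Z\cap\sn$. It is complete in the uniform metric $d$, and $\Psi(\Gamma)=\max_Z\Phi\circ\Gamma$ is continuous on it. The centroid of $\Gamma(z)$ is fixed by $G$, is continuous in $z$, and equals $\gamma z$ on $Z\cap\sn$. By Brouwer's theorem it vanishes for some $z$; this is trivial if $Z=\{o\}$. Hence $\Psi\ge\Phi_0$ on $\mathcal F$.

Given $\eta\in(0,1)$, choose $\Gamma_0$ with $\Psi(\Gamma_0)\le\inf\Psi+\eta$, and let $T=\max_Z\ell\circ\Gamma_0$. Ekeland's variational principle provides $\Gamma\in\mathcal F$ with $\Psi(\Gamma)\le\Psi(\Gamma_0)\le C_*$, $d(\Gamma,\Gamma_0)\le T$, and
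\begin{equation}\label{ekeland}
\Psi(\Gamma')\ge\Psi(\Gamma)-\frac\eta T\,d(\Gamma,\Gamma')\qquad\text{for all }\Gamma'\in\mathcal F.
\end{equation}
The compact set $Z_0=\{z:\Phi(\Gamma(z))=\Psi(\Gamma)\}$ is disjoint from $\sn$. We claim that $\|\Lambda_{\Gamma(z)}\|\le2\eta/T$ for some $z\in Z_0$.

Suppose not. Then for each $z\in Z_0$ there is a continuous $\varphi$ with $|\varphi|\le1$ and $\int\varphi\,d\Lambda_{\Gamma(z)}<-2\eta/T$. Averaging over $G$, we may take $\varphi$ to be $G$-invariant. The inequality persists near $z$. A partition of unity therefore gives a continuous family $(\varphi_z)_{z\in Z}$ of $G$-invariant functions such that $|\varphi_z|\le1$, $\varphi_z=0$ for $|z|=1$, and
\[
\int_{\sn}\varphi_z\,d\Lambda_{\Gamma(z)}<-2\eta/T\qquad\text{for }z\in Z_0.
\]
For $t>0$, let $\Gamma^t(z)=[h_{\Gamma(z)}e^{t\varphi_z}]$. Then $\Gamma^t\in\mathcal F$ and $d(\Gamma,\Gamma^t)\le t$. By joint continuity of the derivative, there is an open neighborhood $U$ of $Z_0$ such that, for all $z\in U$ and all small $t$,
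\[
\Phi(\Gamma^t(z))\le\Phi(h_{\Gamma(z)}e^{t\varphi_z})\le\Psi(\Gamma)-2\eta t/T.
\]
On the compact set $Z\setminus U$ we have $\Phi\circ\Gamma<\Psi(\Gamma)$, so the same bound holds there for small $t$. This contradicts \eqref{ekeland} and proves the claim.

The body $K=\Gamma(z)$ given by the claim has $\ell(K)\le2T$, so $\ell(K)\|\Lambda_K\|\le4\eta$. Since $|\log m(K)|\le C\ell(K)$, rescaling to $m(K)=1$ multiplies $\ell(K)$ by at most a constant. Now let $\eta\to0$.
\end{proof}

\section{Existence of Solutions for Negative $p$}

In this section, $-q^*<p<0$ and \eqref{Ls} holds. We write $I(K)=\int h_K^p\,d\mu_\eps$. The first lemma shows that almost critical bodies do not collapse.

\begin{lemma}\label{tight}
Let $c_0>0$ and $0<\theta\le\frac12$. Suppose that $K\in\kno$ satisfies
\[
m(K)=1,\qquad I(K)\ge c_0,\qquad\big\|\wt C_K-I(K)^{-1}h_K^p\mu_\eps\big\|\le\theta/4.
\]
Then $I(K)\le C$ and $m(K\setminus r_0B^n)\le\theta$, where $C$ and $r_0$ depend only on $c_0$, $\theta$ and the data.
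\end{lemma}

\begin{proof}
Choose $r$ with $m(K\setminus rB^n)=\theta$. Then $D=D(r)$ has $m(D)\ge\frac12$ and $R(D)\ge r$. Let $\delta=\theta/(2C_0)$ and $\omega=\{h_K\ge\delta h_D\}$. Since $D(|x|)\supset D$ for $|x|>r$, Lemma~\ref{key} gives $\wt C_K(\omega)\ge\theta/2$. By the hypothesis and Lemma~\ref{symneg},
\[
\frac{\theta c_0}4\le\frac\theta4I(K)\le\int_\omega h_K^p\,d\mu_\eps\le\delta^p\,\Omega(r).
\]
This bounds both $I(K)$ and $r$.
\end{proof}

\begin{lemma}\label{penal}
For each $\eps$, there are a $G$-invariant convex body $K=K_\eps\ni o$ and a number $I_\eps\in[c,C]$ such that $m(K)=1$, $m(K(r_0))\ge\frac12$, and
\begin{equation}\label{peq}
(1+\eps)\,h_K^{-p}\,\wt C_K=\frac{\mu_\eps}{I_\eps}+\eps\,\frac{h_K^{1-p}\sigma}{\int h_K\,d\sigma}.
\end{equation}
Here $r_0$ is independent of $\eps$. In case {\rm(iv)}, moreover, $R(K_\eps)\le C$.
\end{lemma}

\begin{proof}
Take $\tau=\eps$. Every body $K\ni o$ with $m(K)=1$ satisfies
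\begin{equation}\label{width}
\int_{\sn}h_K\,d\sigma\ge cR(K)\ge c.
\end{equation}
If $K$ is also centered, then \eqref{centroid} and Lemma~\ref{symneg}, applied to $K-K$, give
\begin{equation}\label{Icentered}
I(K)\le(n+1)^{|p|}\,\Omega(R(K)).
\end{equation}
So $\Phi$ is bounded from below on centered bodies. Let $K_j$ be as in Lemma~\ref{minmax}.

From $\Phi(K_j)\le C_*$ and \eqref{width}, we get $I(K_j)\ge c_0$ with $c_0>0$ independent of $\eps$. For large $j$,
\begin{equation}\label{almost}
\big\|\wt C_{K_j}-I(K_j)^{-1}h_{K_j}^p\mu_\eps\big\|\le\|\Lambda_{K_j}\|+2\eps\le3\eps\le\tfrac18.
\end{equation}
Lemma~\ref{tight} with $\theta=\frac12$ gives $I(K_j)\le C$ and $m(K_j(r_0))\ge\frac12$. Using $\Phi(K_j)\le C_*$ again, we find $\eps\log\int h_{K_j}\,d\sigma\le C$. Thus the sequence is bounded for fixed $\eps$. By Lemma~\ref{tube}(1), a subsequence converges to a convex body $K_\eps$, and we may assume $I(K_j)\to I_\eps$. The functions $h_{K_j}^{-p}$ converge uniformly, so multiplying $\Lambda_{K_j}$ by them and passing to the limit gives \eqref{peq}.

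In case (iv), every $K_j$ is centered. Then $I(K_j)\ge c_0$ and \eqref{Icentered} bound $R(K_j)$ independently of $\eps$.
\end{proof}

For $q<n-1$, an infinite cylinder has finite $m$-measure, and a diameter bound has to come from the equation.

\begin{lemma}\label{moment}
Let $q<n-1$ and $f\in L^t(\sn)$, where $1<t\le\infty$. Put $\beta=1-1/t$ and $\psi(x)=(1+|x|)^{q-n+\beta}$. Then
\[
\int_{K_\eps}|\nabla\psi|\,dx\le C\qquad\text{and}\qquad\int_{\partial K_\eps}\psi\,d\HH\le C.
\]
\end{lemma}

\begin{proof}
Write $K=K_\eps$, $h=h_K$ and $R=R(K)$. The first bound follows from $|\nabla\psi|\le C|x|^{q-n}$ and $m(K)=1$.

Let $x_0+\xi B^n\subset K(r_0)$ be as in Lemma~\ref{tube}. Put $\omega=\{v\in\sn:h(v)\ge\xi/2\}$ and $\Sigma=\nu_K^{-1}(\omega)$. By \eqref{change}, \eqref{peq} and \eqref{width},
\[
\int_\Sigma\psi\,d\HH\le C\int_\omega(1+|\nabla h|)^\beta\Big(h^{p-1}(f+1)+\frac1R\Big)\,d\sigma.
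\]
The term with $1/R$ is bounded, because $|\nabla h|\le R$, $R\ge c$ and $\beta\le1$. By H\"older's inequality, the other term is at most
\[
C\|f+1\|_{L^t}\Big(\int_\omega(1+|\nabla h|)h^{-k}\,d\sigma\Big)^\beta,\qquad k=\frac{1-p}\beta>1.
\]
On each line in $\rn$, the convex function $h$ is monotone on each of two complementary intervals. By homogeneity and Fubini's theorem,
\[
\int_\omega|\nabla h|h^{-k}\,d\sigma
\le C\sum_{i=1}^n\int_{\{|y|\le2,\ h(y)\ge\xi/2\}}|\partial_ih|h^{-k}\,dy
\le C\int_{\xi/2}^\infty\lambda^{-k}\,d\lambda.
\]
Hence $\int_\Sigma\psi\,d\HH\le C$.

Since $h(v)\ge\ip{x_0}v+\xi$, we have $\ip{x_0}{\nu_K}<-\xi/2$ almost everywhere on $\partial K\setminus\Sigma$. The divergence theorem for the field $\psi x_0$ now gives
\[
\frac\xi2\int_{\partial K\setminus\Sigma}\psi\,d\HH\le r_0\int_\Sigma\psi\,d\HH+r_0\int_K|\nabla\psi|\,dx\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
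It suffices to bound $R=R(K_\eps)$ independently of $\eps$. Indeed, by Lemma~\ref{tube}(1), the bodies $K_\eps$ then converge to a $G$-invariant convex body along a sequence $\eps\to0$. By \eqref{peq}, its $L_p$ dual curvature measure is a positive multiple of $\mu$.

The bound is Lemma~\ref{tube}(3) in case (i), and is part of Lemma~\ref{penal} in case (iv). In the other two cases, write $K=K_\eps$ and assume $R\ge6r_0$.

In case (ii), $\beta=n-1-q$ and $\psi=(1+|x|)^{-1}$. Let $H$ be a hyperplane containing the axis of the cylinder in Lemma~\ref{tube}(2). Apply the divergence theorem, on the part of $K$ on one side of $H$, to $\psi$ times a unit normal of $H$. With Lemma~\ref{moment}, this gives
\[
c\log\frac R{6r_0}\le\int_{K\cap H}\psi\,d\HH\le\int_{\partial K}\psi\,d\HH+\int_K|\nabla\psi|\,dx\le C.
\]

In case (iii), compactness gives $\eta>0$ such that $\mu\{v:\ip ve\ge\eta\}\ge\eta$ for all $e\in\sn$. Choose $e$ with $Re\in K$, and let $\omega$ be the corresponding cap. We have $\eta R\le h_K\le R$ on $\omega$, and hence $|x|\ge\eta R$ on $\nu_K^{-1}(\omega)$. By \eqref{peq} and \eqref{bdry},
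\[
cR^p\le\wt C_K(\omega)\le CR^{q-n}V(K).
\]
Lemma~\ref{moment} gives $S(K)\le CR^{n-q-\beta}$, and \eqref{john} gives $R\,V(K)^{n-2}\le CS(K)^{n-1}$. Combining these three inequalities, we obtain
\[
R^{\,q-(n-2)|p|-(n-1)/t}\le C.
\]
The exponent is positive by assumption.
\end{proof}

We add two complements. For $q=n$, the first is known from \cite{CW,BBC}.

\begin{prop}\label{interior}
Let $p<0$, $p\le2-n$ and $\inf f>0$. Then every convex body $K\ni o$ that solves \eqref{meq} belongs to $\kno$.
\end{prop}

\begin{proof}
Let $h=h_K$. The equation shows that $h>0$ almost everywhere and $\int h^pf\,d\sigma=m(K)$. By \eqref{change},
\[
\int_{\sn}|\nabla h|h^{p-1}f\,d\sigma\le C\int_{\partial K}|x|^{q-n+1}\,d\HH.
\]
The last integral is finite, as $q>0$ and $\HH(\partial K\cap rB^n)\le Cr^{n-1}$. So the functions $(h+\delta)^p$, $\delta>0$, are bounded in $W^{1,1}(\sn)$. The Sobolev inequality gives $h^p\in L^{(n-1)/(n-2)}(\sn)$, which means $L^\infty$ if $n=2$. If $h(v_0)=0$, then $h(v)^p\ge c|v-v_0|^p$, and this function is not in that space.
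\end{proof}

If $K\ni o$ is a closed convex set with $0<m(K)<\infty$, then almost every ray from $o$ leaves $K$. The definitions of $\alpha_K$ and $\wt C_{p,q}(K,Q;\cdot)$ therefore apply without change.

\begin{prop}\label{unbounded}
Under the hypotheses of Theorem~\ref{main}, but without any of {\rm(i)--(iv)}, there is a $G$-invariant closed convex set $K\ni o$ with $0<m(K)<\infty$ such that $\wt C_{p,q}(K,Q;\cdot)$ is the restriction of $\mu$ to $\{h_K<\infty\}$.
\end{prop}

\begin{proof}
Let $\eps_j\to0$. For each $j$, choose one body $K_j$ from the proof of Lemma~\ref{penal} that satisfies \eqref{almost} with $\eps=\eps_j$. Passing to a subsequence, we may assume that $I(K_j)\to I\in(0,\infty)$, and that $K_j$ converges locally to a closed convex set $K$. Lemma~\ref{tight}, used for every $\theta$, shows that the restrictions of $m$ to the $K_j$ form a tight sequence. In particular, $m(K)=1$.

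For almost every $x\in K$, the exit points of the ray through $x$ converge, and so do the normals there. Thus $\alpha_{K_j}(x)\to\alpha_K(x)$ and $h_{K_j}(\alpha_{K_j}(x))\to h_K(\alpha_K(x))$.

We also have $\liminf h_{K_j}\ge h_K$. If $v$ is interior to the convex cone $\{h_K<\infty\}$, then $\{x\in K:\ip xv\ge0\}$ is bounded. By convexity, the corresponding parts of the $K_j$ are uniformly bounded, and so $h_{K_j}(v)\to h_K(v)$. Hence $h_{K_j}\to h_K$ almost everywhere.

Multiply the measure in \eqref{almost} by $\min\{1,h_{K_j}^{-p}\}$ and take the weak limit. Tightness and dominated convergence give
\[
\min\{1,h_K^{-p}\}\,\wt C_K=I^{-1}\min\{1,h_K^p\}\,\mu.
\]
It remains to divide by $\min\{1,h_K^p\}$ on $\{h_K<\infty\}$, where $\wt C_K$ is concentrated, and to rescale.
\end{proof}

\section{Existence of Solutions to the Dual Minkowski Problem}\label{sec-dual}

In this section, $p=\tau=0$, the hypotheses of Theorem~\ref{dual} hold, and $\eps$ is small enough for Lemma~\ref{symzero}. We write $\log^\pm x=\max\{\pm\log x,0\}$.

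\begin{lemma}\label{logbound}
Let $K\in\kno$ be $G$-invariant with
\[
m(K)=1,\qquad\int_{\sn}\log h_K\,d\mu_\eps\le C_*,\qquad\ell(K)\|\mu_\eps-\wt C_K\|\le1.
\]
Then $K$ contains a ball of radius $c$, and $R(K)\le C$.
\end{lemma}

\begin{proof}
We first bound $\varrho(t)=\min_{\sn}h_{D(t)}$ from below. If the minimum is attained at $v$, then $\rho_{K(t)}(u)\le\min\{t,\varrho(t)/|\ip uv|\}$. With $a=\min\{q,\frac12\}$, integration gives $m(K(t))\le Ct^{q-a}\varrho(t)^a$. Therefore
\begin{equation}\label{inradius}
-\log\varrho(t)\le C\big(1+\log^+t-\log m(K(t))\big).
\end{equation}

Let $\theta\in(0,\frac12]$, to be fixed below, and choose $r$ with $m(K(r))=\theta$. Define
\[
Y(v)=\log^+\frac{h_{D(r)}(v)}{h_K(v)},\qquad
X(x)=\log^+\frac{h_{D(|x|)}(\alpha_K(x))}{h_K(\alpha_K(x))}.
\]
Lemma~\ref{key} gives $m\{X>\lambda\}\le C_0e^{-\lambda}$, so $\int_KX\,dm\le C_0$. If $|x|\ge r$, then $Y(\alpha_K(x))\le X(x)$. If $|x|<r$, then
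\[
Y(\alpha_K(x))\le X(x)+\log\frac{2r}{\varrho(|x|)}.
\]
With respect to $m$ on $K$, the function $x\mapsto m(K(|x|))$ is uniformly distributed in $[0,1]$. So its logarithm has integral $-1$, and \eqref{inradius} yields
\[
\int_{\sn}Y\,d\wt C_K\le C+C_1\theta\log^+r,
\]
with $C_1$ independent of $\theta$. Since $0\le Y\le2\ell(K)$, the last hypothesis gives
\begin{equation}\label{Ybound}
\int_{\sn}Y\,d\mu_\eps\le C+C_1\theta\log^+r.
\end{equation}
Now apply Lemma~\ref{symzero} to $D(r)$, and use $\log h_{D(r)}\le\log h_K+Y$. We obtain
\[
c_1\log r+\frac{1-c_1}q\log\theta\le C+C_1\theta\log^+r.
\]
Fix $\theta=\min\{\frac12,c_1/(2C_1)\}$. Then $r\le C$, and by Lemma~\ref{tube}(1), $K(r)$ contains a ball of radius $\xi\ge c$. If $q\ge n-1$, Lemma~\ref{tube}(3) completes the proof.

Let $q<n-1$. Since $h_{D(r)}\ge\xi$, we have $\log^-h_K\le Y+|\log\xi|$. By \eqref{Ybound} and the second hypothesis, $\int\log^+h_K\,d\mu_\eps\le C$. There is $\eta>0$ such that every cap $\{\ip ve\ge\eta\}$ has $\mu_\eps$-measure at least $\eta$. Choosing $e$ with $R(K)e\in K$, we conclude that $\eta\log^+(\eta R(K))\le C$.
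\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
By \eqref{centroid} and Lemma~\ref{symzero}, applied to $K-K$, the functional $\Phi$ is bounded from below on centered $G$-invariant bodies $K$. For each small $\eps$, Lemma~\ref{minmax} gives a $G$-invariant $K_\eps\in\kno$ with
\[
m(K_\eps)=1,\qquad\Phi(K_\eps)\le C_*,\qquad\ell(K_\eps)\|\mu_\eps-\wt C_{K_\eps}\|\le\eps.
\]
By Lemma~\ref{logbound}, these bodies converge to a $G$-invariant convex body $K\ni o$ along a sequence $\eps\to0$. Weak continuity gives $\wt C_K=\mu$.
\end{proof}

\section{Non-existence of Solutions for $q<n-2$}

Let $0<q<n-2$. In this section, constants depend only on $n$ and $q$.

Let $L\in\kno$, $K=L^*$ and $g=\rho_Q^{n-q}|_{\sn}$. A unit vector $v$ is normal to $K$ at $\rho_K(u)u$ if and only if $u$ is normal to $L$ at $\rho_L(v)v$. This relation is a graph over almost every $u$, and also over almost every $v$. Hence $\alpha_K$ maps the measure $g\rho_K^q\,du$ to $h_K^{-n}\,dv=\rho_L^n\,dv$ if and only if $\alpha_L$ maps the second measure to the first. The image of $\rho_L^n\,dv$ under $\alpha_L$ is $h_L\,dS(L,\cdot)$. Therefore
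\begin{equation}\label{polar}
d\wt C_{-n,q}(K,Q;\cdot)=\frac1n\,dv
\quad\Longleftrightarrow\quad
dS(L,\cdot)=g\,h_L^{-q-1}\,du.
\end{equation}
By Proposition~\ref{interior} and homogeneity, part (a) of Theorem~\ref{sharp} thus follows from part (b).

We take $g=1+\chi$, where $\chi\ge0$ is smooth and supported in a cap $\{\ip ue\ge\frac12\}$. Suppose that \eqref{polar} holds. Write $h=h_L$, $V=V(L)$ and $d\zeta=\chi h^{-q-1}\,du$. Choose coordinates along the axes of the John ellipsoid of $W=L-L$, with half axes $a=a_1\le\dots\le a_n$.

\begin{lemma}\label{shape}
We have $V\approx a^{(n-q)/2}$ and $\|\zeta\|\le CV/a\le C$. Moreover, the body $M=\operatorname{diag}(a_1,\dots,a_n)\,K(1/a)$ satisfies $cB^n\subset M\subset CB^n$.
\end{lemma}

\begin{proof}
Put $A=\int h^{-q}\,du$ and $P=\int h^{-q-1}\,du$. Then $A\le nV$. The identity $\int\ip ue\,dS(L,u)=0$ gives $\|\zeta\|\le2P$. Hence $P\approx S(L)\approx V/a$ by \eqref{john}.

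Let $\delta=1/(2n(n+1))$ and $\omega=\{h_K\ge\delta h_{D(r)}\}$. By Lemma~\ref{onescale}, the bound $g\ge1$, \eqref{polar} and the Blaschke-Santal\'o inequality,
\[
\frac q{2n}r^{q-n}V(K(r))\le\wt C_K(\omega)=\frac1n\int_\omega h_K^{-n}\,dv\le\delta^{-n}V(D(r)^*)\le\frac C{V(K(r))}.
\]
Thus $V(K(r))\le Cr^{(n-q)/2}$ for all $r>0$. Since $h=1/\rho_K$, it follows that
\[
\HH\{u\in\sn:h(u)\le t\}\le nt^nV(K(1/t))\le Ct^{(n+q)/2}.
\]
Let $b=(n-q-2)/2>0$. Summing over dyadic levels of $h$, we get
\[
\int_{\{h\le t\}}h^{-q-1}\,du\le Ct^b.
\]
The choice $t=1$ gives $P\le C$. The choice $t=\lambda a$ gives
\[
P\le C(\lambda a)^b+\frac A{\lambda a}\le C(\lambda a)^b+\frac{CP}\lambda.
\]
For a large fixed $\lambda$, this yields $P\le Ca^b$, that is, $V^2\le Ca^{n-q}$.

On the other hand, $K(1/a)\supset W^*$, since $W$ contains $L$ and $aB^n$. Hence $M\supset n^{-1/2}B^n$. Also,
\[
nV\ge A=q\int_K|x|^{q-n}\,dx\ge qa^{n-q}V(K(1/a))\ge c\,a^{n-q}\,\frac{V(M)}V.
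\]
This gives both $V^2\ge ca^{n-q}$ and $V(M)\le C$. A convex body of bounded volume that contains $n^{-1/2}B^n$ lies in $CB^n$.
\end{proof}

The last step uses an integral identity of the kind found by Chou-Wang \cite{CW} for the centro-affine Minkowski problem. We write $(u\otimes y)z=\ip yz\,u$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose smooth $\chi_j\ge0$, supported in caps whose radii tend to $0$, with $\int\chi_j\,du\to\infty$. We show that $g=1+\chi_j$ satisfies (b) for some $j$.

Otherwise there is a solution $L_j$ for each $j$. We use the notation above, mostly omitting the index $j$. Rotate each $L_j$, together with $\chi_j$, so that the coordinates of Lemma~\ref{shape} are the standard ones. After passing to a subsequence, the caps shrink to a point $e\in\sn$, and
\[
\Delta_j=\operatorname{diag}(a/a_1,\dots,a/a_n)\to\Delta,\qquad
T_j=\frac1V\int_{\sn}u\otimes u\;h^{-q}\,du\to T.
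\]
Here we used $T_j\ge0$ and $\tr T_j\le n$. Let $E=\ker\Delta$ and $k=\dim E$.

\smallskip
\noindent\emph{Step 1: $k\ge1$.} If $k=0$, then $a_n/a$ is bounded. Since $a^n\le CV\le Ca^{(n-q)/2}$, the number $a$ is bounded, and hence so is $h$. Then $\|\zeta\|\to\infty$, contrary to Lemma~\ref{shape}.

\smallskip
\noindent\emph{Step 2: $n-k>2$ and $\ker T=E$.} For $z\in\rn$,
\[
\ip{T_jz}z=\frac qV\int_K\frac{\ip xz^2}{|x|^2}\,|x|^{q-n}\,dx.
\]
By the substitution $x=a^{-1}\Delta_jy$, the contribution of $K(1/a)$ is
\begin{equation}\label{inner}
\frac{q\,a^{n-q}}{Va_1\cdots a_n}\int_M\frac{\ip{\Delta_jy}z^2}{|\Delta_jy|^2}\,|\Delta_jy|^{q-n}\,dy.
\end{equation}
The factor in front lies in $[c,C]$ by Lemma~\ref{shape}. Taking traces and using Fatou's lemma, we see that $|\Delta y|^{q-n}$ is locally integrable. This means that $n-k>n-q>2$. Fatou's lemma also gives $\ip{Tz}z>0$ for non-zero $z\in E^\perp$.

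Now let $z\in E$. Since $|\Delta_jy|\ge\frac12|\Delta y|$ for large $j$, the expression \eqref{inner} tends to $0$ by dominated convergence. If $x\in K\setminus K(1/a)$, then $x/|x|\in\Delta_jM$, and so $|\ip xz|/|x|\le C|\Delta_jz|\to0$. As $\tr T_j\le n$, the contribution of these points also tends to $0$. Thus $\ip{Tz}z=0$, and $\ker T=E$ because $T\ge0$.

\smallskip
\noindent\emph{Step 3: the identity.} If $F$ is locally Lipschitz on $\rn\setminus\{o\}$ and homogeneous of degree $1-q$, then the divergence theorem on a spherical shell gives
\[
\int_{\sn}\nabla F\,du=(n-q)\int_{\sn}F(u)\,u\,du.
\]
Taking $F=x_ih^{-q}$ for $i=1,\dots,n$, we obtain
\[
\frac qV\int_{\sn}u\otimes\nabla h\;h^{-q-1}\,du=(\tr T_j)\,\Id-(n-q)T_j.
\]
Since $S(L,\cdot)$ is absolutely continuous, the divergence theorem on $L$ gives $\int u\otimes\nabla h\,dS(L,u)=V\,\Id$. Subtracting, we find
\begin{equation}\label{N}
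N_j:=\frac1V\int_{\sn}u\otimes\nabla h\,d\zeta\ \longrightarrow\ N=-\kappa\,\Id+\frac{n-q}q\,T,
\end{equation}
where $\kappa=\frac1q\tr T-1$. In particular, $N$ is symmetric and equals $-\kappa\,\Id$ on $E$.

If $z\in E^\perp$, then $|\ip{\nabla h}z|\le h_W(z)=O(a)$ along the sequence. Since $\|\zeta\|\le CV/a$ and the support of $\zeta$ shrinks to $e$, we get $Nz\in\R e$. As $\dim E^\perp\ge2$, some non-zero $z\in E^\perp$ has $Nz=0$. Then \eqref{N} and Step 2 show that $\kappa>0$. The symmetric map $N$ preserves $E^\perp$ and sends it into $\R e$. Therefore
\[
N=-\kappa P_E+\gamma\,e\otimes e,\qquad\text{where }\gamma=0\text{ or }e\in E^\perp,
\]
and $P_E$ is the orthogonal projection onto $E$. Consequently, one of the numbers $\tr N$ and $\tr N-\ip{Ne}e$ equals $-\kappa k<0$.

\smallskip
\noindent\emph{Step 4: both numbers are non-negative.} First, $\tr N_j=V^{-1}\int h\,d\zeta\ge0$. Next, let $u_j$ minimize $h$ on the support of $\chi_j$. For almost every $u$ in this support, $\ip{\nabla h(u)}{u_j}\le h(u_j)\le h(u)$ and $0\le\ip u{u_j}\le1$. Hence $\ip{N_ju_j}{u_j}\le\tr N_j$. Since $u_j\to e$, we get $\ip{Ne}e\le\tr N$. This contradicts Step 3.
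\end{proof}

\end{document}
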